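\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tr}[1]{{}^{t}\!#1}

\numberwithin{equation}{section}
\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}
\newtheorem{lem}[prop]{\bf Lemma}
\newtheorem{cor}[prop]{\bf Corollary}

\begin{document}

\title[The Inozemtsev system and a Heun equation of order $2N$]
{The Inozemtsev system and a Heun equation of order $2N$: monodromy, spectrum and Darboux transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce the joint eigenvalue problem of the $N$-particle Inozemtsev system to one Fuchsian equation of order $2N$ with four singular points, whose accessory parameters are the eigenvalues. This equation determines the spectrum of the system and, for generic couplings, its monodromy. We deduce a hidden permutation symmetry of the spectrum for every $N$. We also construct generalized Darboux transformations in $N$ variables, and use them to prove a finite-gap property for integer one-particle couplings and arbitrary pair coupling.
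\end{abstract}

\maketitle

\section{Introduction}

Let $\wp(x)$ be the Weierstrass function with period lattice $\Lambda=2\omega_1\Z+2\omega_3\Z$. Put $\omega_0=0$, $\omega_2=-\omega_1-\omega_3$ and $e_i=\wp(\omega_i)$ for $i=1,2,3$. The operators
\[
h=-\frac{d^2}{dx^2}+6\wp(x),\qquad
\tilde h=-\frac{d^2}{dx^2}+2\wp(x)+2\wp(x+\omega_1)+2\wp(x+\omega_2)
\]
have the same monodromy. Takemura \cite{T2} explained this by the relation $\tilde h\ell=\ell h$, where
\[
\ell=\frac{d}{dx}-\frac{\wp'(x)}{2(\wp(x)-e_1)}-\frac{\wp'(x)}{2(\wp(x)-e_2)} .
\]
Now take two particles and let them interact through the potential $w=2k(k-1)(\wp(x_1-x_2)+\wp(x_1+x_2))$. The variables no longer separate, but the relation survives. For every $k\in\C$ we have
\begin{gather*}
\bigl(\tilde h(x_1)+\tilde h(x_2)+w\bigr)L=L\bigl(h(x_1)+h(x_2)+w\bigr),\\
L=\ell(x_1)\ell(x_2)+k(k-1)\bigl(\wp(x_1-x_2)-\wp(x_1+x_2)\bigr).
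\end{gather*}
This paper shows that the theory of Heun's equation extends in this way to any number of interacting particles, and that the many-particle problem is itself governed by an ordinary differential equation.

The Hamiltonian of the $BC_N$ Inozemtsev system \cite{Ino} is
\begin{align}
H=H^{(g)}={}&-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}
+2k(k-1)\sum_{j<l}\bigl(\wp(x_j-x_l)+\wp(x_j+x_l)\bigr)\label{eq:H}\\
&+\sum_{j=1}^N\sum_{i=0}^3g_i(g_i-1)\wp(x_j+\omega_i).\nonumber
\end{align}
The couplings of \cite{T2} are $l_i=g_i-1$. From now on $h$ denotes the operator \eqref{eq:H} for $N=1$, so that $hq=Eq$ is Heun's equation. Oshima \cite{O1} constructed commuting operators $H_1=H,H_2,\dots,H_N$. Their joint eigenvalue problem
\begin{equation}
H_r\Psi=E_r\Psi\qquad(r=1,\dots,N)\label{eq:sys}
\end{equation}
has $2^NN!$ independent local solutions for each $E\in\C^N$.

For $N\ge2$, systems of this kind have been studied by perturbation from the trigonometric limit \cite{KT}, through finite-dimensional invariant spaces \cite{T1}, and through algebraic integrability when all couplings are integers \cite{CEO}. Takemura \cite{T3} proposed to extend finite-gap integration to the operator \eqref{eq:H}, and he named a multivariable Darboux transformation as a tool still to be developed.

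Our main results are the following. Consider the solutions of \eqref{eq:sys} which, near the $x_1$-axis, have the form
\[
\Psi=\delta' f,\qquad \delta'=\prod_{j\ge2}x_j^{g_0}\prod_{2\le j<l}(x_j^2-x_l^2)^k,
\]
with $f$ holomorphic, and even and symmetric in $x_2,\dots,x_N$. The map $\Psi\mapsto f(x,0,\dots,0)$ identifies them with the solutions of an ordinary differential equation $\cL(E)q=0$ of order $2N$. This equation has elliptic coefficients, is invariant under $x\to-x$, and is Fuchsian with the exponents
\begin{equation}
\begin{array}{ll}
\text{at }\omega_1,\omega_2,\omega_3:& g_i+2j,\quad 1-g_i+2j\quad(0\le j<N),\\[1mm]
\text{at }0:& 1-g_0+2j\quad(0\le j<N),\\
& g_0-2k+2j\quad(1\le j<N),\qquad \nu=g_0+2(N-1)k .
\end{array}\label{eq:scheme}
\end{equation}
For generic couplings, every equation with these properties and without logarithmic solutions occurs for exactly one $E$. Theorem \ref{thm:ode} gives this correspondence for all complex couplings outside an explicit set of hyperplanes. For $N=2$ and a suitable normalization of $H_2$ we get
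\begin{align}
\cL(E)={}&h^2-E_1h+E_2\label{eq:N2}\\
&+4k(k-1)\Bigl\{\wp\cdot(h-u_0)+\bigl(g_0-\tfrac32\bigr)\Bigl(\wp'\frac{d}{dx}-2(g_0-1)\wp^2\Bigr)\Bigr\},\nonumber
\end{align}
where $u_0=\sum_{i=1}^3g_i(g_i-1)e_i$.

The equation $\cL(E)q=0$ contains the global information about \eqref{eq:sys}. For generic couplings, the monodromy of either one determines that of the other (Corollary \ref{cor:mon}). In the self-adjoint case the joint spectrum is simple, and $E$ belongs to it exactly when the solution with exponent $\nu$ at $0$ involves only the exponents $g_1+2j$ at $\omega_1$ (Theorem \ref{thm:spec}). No smallness of the nome is assumed.

Next, set
\begin{equation}
m=\tfrac12(1+g_0-g_1-g_2-g_3),\qquad \tilde g=(g_0-m,\;g_1+m,\;g_2+m,\;g_3+m).\label{eq:m}
\end{equation}
We prove that the self-adjoint operators $H^{(g)}$ and $H^{(\tilde g)}$ have the same spectrum, with multiplicities, for every $N$ and every $k>0$ (Theorem \ref{thm:sym}). This gives a hidden $S_4$ symmetry, which Ruijsenaars \cite{Ru} discovered for $N=1$. If $m$ is a positive integer, we give an explicit differential operator $L$ of order $Nm$ such that
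\[
H^{(\tilde g)}L=LH^{(g)},\qquad \tr{L}\,L=\det\bigl(\cL(H_1,\dots,H_N)|_V\bigr),
\]
where $\tr{L}$ is the transpose of $L$ and $V$ is the $m$-dimensional invariant space of Heun's operator (Theorem \ref{thm:darboux}). If $g_0,\dots,g_3$ are integers, a product of four such operators is an additional integral of motion, whatever the value of $k$. Its square is a product of four determinants (Theorem \ref{thm:fg}). For $N=1$ these statements reduce to Theorems 3.3 and 6.9 of \cite{T2}.

Several of the ideas have precedents. In the trigonometric case, restriction to a singular line was used by Kuznetsov, Mangazeev and Sklyanin \cite{KMS} for Jack polynomials. Oshima and Shimeno \cite{OS} used it for Heckman--Opdam functions and obtained equations without accessory parameters. The multiplicities in \eqref{eq:scheme} occur in the classical spectral curve of the system \cite{ACL} and in the representation theory of double affine Hecke algebras \cite{EGO,CR}. Corollary \ref{cor:mon} rests on the latter papers. Second-order intertwiners in two variables, like the one in our example, are known in supersymmetric quantum mechanics \cite{IMV}. Weyl group symmetries of the algebras attached to the difference analogue of \eqref{eq:H} were constructed by Rains \cite{Ra}.

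The paper proceeds as follows. Section \ref{sec:loc} treats solutions near the singular hyperplanes. In section \ref{sec:ode} we derive and characterize the equation of order $2N$, and in section \ref{sec:spec} we apply it to the monodromy and the spectrum. The hidden symmetry is proved in section \ref{sec:euler}. Sections \ref{sec:darboux} and \ref{sec:fg} concern Darboux transformations and the finite-gap property. Two analytic arguments are placed in the appendix.

\section{Commuting operators and regular solutions}\label{sec:loc}

Let $W$ be the group of permutations and sign changes of $x_1,\dots,x_N$. The \emph{mirrors} are the hyperplanes $x_j\pm x_l\in\Lambda$, with coupling $k$, and $x_j\in\omega_i+\Lambda$, with coupling $g_i$. We call the couplings \emph{generic} if $1,k,g_0,\dots,g_3$ are linearly independent over $\Q$.

Let $\cD$ be the ring of differential operators whose coefficients are meromorphic, $\Lambda^N$-periodic and holomorphic off the mirrors. The \emph{leading part} of an operator is the sum of its terms of highest order. Let $\sigma_r(\xi)$ be the $r$-th elementary symmetric polynomial in $\xi_1^2,\dots,\xi_N^2$. We use the following result of \cite{O1}: there are commuting $W$-invariant operators $H_1=H,H_2,\dots,H_N$ in $\cD$, polynomial in $k(k-1)$ and the $g_i(g_i-1)$, such that $H_r$ has leading part $(-1)^r\sigma_r(\partial)$.

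The first two lemmas are of a standard kind (cf.\ \cite{CEO}); the first goes back to Berezin.

\begin{lem}\label{lem:symb}
Suppose that $(-\Delta+\tilde u)P=P(-\Delta+u)$, where $u$, $\tilde u$ and the coefficients of $P$ are meromorphic on $\C^N$. Then the leading part of $P$ has entire coefficients.
\end{lem}
\begin{proof}
The principal symbol $p(x,\xi)$ satisfies $\sum_j\xi_j\partial p/\partial x_j=0$. If $p$ had a pole along a hypersurface $t=0$, with most singular coefficient $p_0\ne0$, we would get $\langle\xi,dt\rangle p_0=0$. This is impossible.
\end{proof}

If $P\in\cD$, these coefficients are constant. By induction on the order, the $W$-invariant elements of $\cD$ which commute with $H$ therefore form the polynomial ring
\[
\cA=\C[H_1,\dots,H_N].
\]

Fix a point which lies on exactly one mirror. Take orthonormal coordinates $(t,y)$ centered there, such that the mirror is $t=0$, and set $M_s=t^s\C\{t^2,y\}$.

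\begin{lem}\label{lem:mirror}
Let $H$ and $\tilde H$ be operators of the form \eqref{eq:H}, with couplings $c$ and $\tilde c$ at this mirror. Suppose that $0\ne P\in\cD$ satisfies $\tilde HP=PH$ and is multiplied by $(-1)^n$ under $t\to-t$. Then $PM_c\subset M_s$ for some $s\in\{\tilde c,1-\tilde c\}\cap(c+n+2\Z)$.
\end{lem}
\begin{proof}
The space $PM_c$ is non-zero and lies in $M_s$ for some $s\in c+n+2\Z$. Choose the largest such $s$. Since $HM_c\subset M_c$, the space $PM_c$ is stable under $\tilde H$. Modulo $M_s$, the operator $\tilde H$ sends $t^s(f(y)+O(t^2))$ to $(\tilde c(\tilde c-1)-s(s-1))t^{s-2}f(y)$. Hence $s(s-1)=\tilde c(\tilde c-1)$.
\end{proof}

Now let $a\in\C^N$ be arbitrary. Its stabilizer $W_a$ in $W\ltimes\Lambda^N$ is a finite reflection group. It is a product of symmetric groups and of one group of type $B$ for each $\omega_i$ which occurs, modulo $\Lambda$, among the coordinates of $a$. Set $\delta_a=\prod t^{c}$, where $t=0$ runs over the mirrors through $a$ and $c$ is the coupling. A function is \emph{regular at $a$} if it equals $\delta_af$ with $f$ holomorphic at $a$ and $W_a$-invariant. We denote by $S_a(E)$ the space of solutions of \eqref{eq:sys} which are regular at $a$.

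Let $D=(D_1,\dots,D_N)$ be the rational Dunkl operators of $W_a$, centered at $a$, with the couplings as multiplicities. For an invariant polynomial $p$, the operator $p(D)$ acts on invariant functions as a differential operator. These differential operators commute, and $-\delta_a\sigma_1(D)\delta_a^{-1}$ is the part of $H$ which is homogeneous of degree $-2$ in $x-a$ (see \cite{He}).

\begin{lem}\label{lem:init}
The operator $H^a_r=\delta_a^{-1}H_r\delta_a$ preserves the $W_a$-invariant holomorphic germs at $a$. Its expansion into operators homogeneous in $x-a$ begins in degree $-2r$, with the term $(-1)^r\sigma_r(D)$.
\end{lem}
\begin{proof}
Let $f$ be an invariant germ. Then $H_r^af$ is invariant and meromorphic. For generic couplings it has no pole along any mirror, by Lemma \ref{lem:mirror}, so it is holomorphic. It depends polynomially on the couplings, so the same holds for all couplings.

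The lowest homogeneous part $P$ of $H_r$ has rational coefficients and commutes with the lowest homogeneous part of $H$. By Lemma \ref{lem:symb}, the degree of such an operator is at least minus its order. Hence $P$ has degree $-2r$ and leading part $(-1)^r\sigma_r(\partial)$. The same inequality applies to $P-(-1)^r\delta_a\sigma_r(D)\delta_a^{-1}$. This operator has degree $-2r$ and order less than $2r$, so it is zero.
\end{proof}

By the determination of singular multiplicities in \cite{DJO}, the pairing $(p,f)\mapsto(p(D)f)(a)$ on homogeneous polynomials of any given degree is non-degenerate provided that
\begin{equation}
jk\notin\Z_{<0}\quad(2\le j\le N),\qquad g_i+jk+\tfrac12\notin\Z_{\le0}\quad(0\le j<N)\label{eq:adm}
\end{equation}
for each $\omega_i$ which occurs in $a$. The pairing is $W_a$-invariant, so it is then non-degenerate on invariant polynomials as well. We call the couplings \emph{admissible} if \eqref{eq:adm} holds for $i=0$. The admissible couplings form a connected open set, in which the generic ones are dense.

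For $\beta\in\Z_{\ge0}^N$ we write $|\beta|=\sum_r2r\beta_r$, and we denote the unit vectors by $1_r$.

\begin{prop}\label{prop:loc}
Assume \eqref{eq:adm} for each $\omega_i$ which occurs in $a$. Let $b_1,\dots,b_n$, where $n=|W|/|W_a|$, be a homogeneous basis of $\C[\xi]^{W_a}$ over $\C[\xi]^W$. Then
\[
S_a(E)\to\C^n,\qquad \delta_af\mapsto\bigl((b_j(D)f)(a)\bigr)_j
\]
is an isomorphism. Every solution continues analytically along every path which avoids the mirrors.
\end{prop}
\begin{proof}
By Lemma \ref{lem:init}, the $H_r^a$ act on invariant formal power series $f$ at $a$. Set
\[
\lambda_{j,\beta}(f)=\Bigl(b_j(D)\prod_r(H_r^a-E_r)^{\beta_r}f\Bigr)(a).
\]
This functional involves only the terms of $f$ of degree at most $\deg b_j+|\beta|$. On the terms of that degree it is the pairing with $\pm b_j\prod_r\sigma_r^{\beta_r}$, and these polynomials form a basis of $\C[\xi]^{W_a}$. Hence the numbers $\lambda_{j,\beta}(f)$ can be prescribed arbitrarily, and they determine $f$. Since
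\[
\lambda_{j,\beta}\bigl((H_r^a-E_r)f\bigr)=\lambda_{j,\beta+1_r}(f),
\]
the series $f$ is a solution exactly when $\lambda_{j,\beta}(f)=0$ for all $j$ and all $\beta\neq0$. Convergence and analytic continuation are proved in the appendix.
\end{proof}

\section{Heun's equation of order $2N$}\label{sec:ode}

In this section the couplings are admissible. At a point $a=(x,0,\dots,0)$ with $x\notin\frac12\Lambda$, the group $W_a$ is the group $W'$ of type $B_{N-1}$ acting on $x'=(x_2,\dots,x_N)$, and $\delta_a=\delta'$. A function $\Psi=\delta'f$ which is regular at such a point is called \emph{regular on the axis}. Its \emph{trace} is $(\rho\Psi)(x)=f(x,0,\dots,0)$.

An \emph{even elliptic operator} is an ordinary differential operator $\sum_j c_j(x)\partial^j$ which is invariant under $x\to-x$ and whose coefficients are elliptic, with poles only in $\frac12\Lambda$. Let $\cF_n$ consist of those of order at most $n$ for which $c_j$ has poles of order at most $n-j$. Then $\cF_0=\C$ and $\cF_n\cF_{n'}\subset\cF_{n+n'}$.

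\begin{prop}\label{prop:trace}
There are operators $P_\beta\in\cF_{2N-|\beta|}$, holomorphic in the couplings, with the following properties.

(i) The operators $P_0$ and $P_{1_r}$ are monic of orders $2N$ and $2N-2r$. Every other $P_\beta$ has order less than $2N-|\beta|$.

(ii) The trace is an isomorphism from the solutions of \eqref{eq:sys} which are regular on the axis onto the kernel of
\[
\cL(E)=\sum_{|\beta|\le2N}E^\beta P_\beta .
\]
\end{prop}
\begin{proof}
Take a homogeneous basis $\{v_\lambda\}$ of $\C[x']^{W'}$, write $|\lambda|=\deg v_\lambda$, and expand $f=\sum f_\lambda(x_1)v_\lambda(x')$. Then
\[
\bigl(\delta'^{-1}H_r\delta'f\bigr)_\lambda=\sum_{\lambda'}Q_{\lambda\lambda'}f_{\lambda'}
\]
with even elliptic operators $Q_{\lambda\lambda'}$. Put $n=2r+|\lambda|-|\lambda'|$. Lemma \ref{lem:init} at the points $(x,0,\dots,0)$ shows that $Q_{\lambda\lambda'}$ has order at most $n$. At the point $(\omega_i,0,\dots,0)$ the expansion of $H_r$ begins in degree $-2r$, and re-expansion in powers of $x'$ respects degrees. So $Q_{\lambda\lambda'}$ lowers the order of vanishing at $\omega_i$ by at most $n$. Hence $Q_{\lambda\lambda'}\in\cF_n$.

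It follows that, for $\Psi=\delta'f$,
\begin{equation}
\rho\bigl(H_1^{\beta_1}\cdots H_N^{\beta_N}\Psi\bigr)=\sum_{|\lambda|\le|\beta|}R_{\beta\lambda}f_\lambda,\qquad R_{\beta\lambda}\in\cF_{|\beta|-|\lambda|}.\label{eq:R}
\end{equation}
For $|\lambda|=|\beta|$, the constant $R_{\beta\lambda}$ is the pairing of $v_\lambda$ with $\pm\prod_r\sigma_r(0,\xi')^{\beta_r}$. These polynomials with $\beta_N=0$ form a basis of $\C[\xi']^{W'}$. Thus the equations \eqref{eq:R} with $\beta_N=0$ form a block triangular system with invertible constant diagonal blocks. We solve it for the $f_\lambda$ and substitute into the equation with $\beta=1_N$. This gives an identity
\begin{equation}
\sum_{|\beta|\le2N}P_\beta\,\rho\bigl(H_1^{\beta_1}\cdots H_N^{\beta_N}\Psi\bigr)=0,\qquad P_\beta\in\cF_{2N-|\beta|},\quad P_{1_N}=1,\label{eq:id}
\end{equation}
valid for all $\Psi$ which are regular on the axis.

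Let $p_\beta$ be the coefficient of $\partial^{2N-|\beta|}$ in $P_\beta$. Apply \eqref{eq:id} with $f$ homogeneous of degree $2N$ in $x-a$, and evaluate at $a$. By non-degeneracy of the pairing,
\[
\sum_\beta p_\beta\,\xi_1^{2N-|\beta|}\prod_r\bigl((-1)^r\sigma_r(\xi)\bigr)^{\beta_r}=0 .
\]
The polynomials $\xi_1,\sigma_1,\dots,\sigma_{N-1}$ are algebraically independent, so this must be the relation $\sum_{r=0}^N(-1)^r\sigma_r\xi_1^{2N-2r}=0$. This proves (i).

By \eqref{eq:id}, the trace of a solution is annihilated by $\cL(E)$. We may use the basis $1,\xi_1,\dots,\xi_1^{2N-1}$ in Proposition \ref{prop:loc}, and $D_1=\partial_1$ on the axis. So the first $2N$ Taylor coefficients of the trace are arbitrary and determine the solution. This proves (ii).
\end{proof}

If $k=0$, the ring $\cA$ consists of the symmetric polynomials in $h(x_1),\dots,h(x_N)$. The point $E$ then corresponds to an unordered set of values $\epsilon_1,\dots,\epsilon_N$ of these operators. Every solution is annihilated by $\prod_j(\epsilon_j-h(x_1))$, and so
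\begin{equation}
\cL(E)=\prod_{j=1}^N(\epsilon_j-h)\qquad(k=0).\label{eq:k0}
\end{equation}

By Proposition \ref{prop:loc} there is exactly one solution $\Psi_E=\delta_0f$ which is regular at the origin and has $f(0)=1$. We call its trace
\[
q_E(x)=x^\nu(1+q_1x^2+q_2x^4+\cdots)
\]
the \emph{principal solution}. The $q_n$ are holomorphic in $E$ and in the couplings. We have $f=1+q_1\sum_j x_j^2+\cdots$, and the constant term of the equation $H^0_1f=E_1f$ gives
\begin{equation}
E_1=Nu_0-2N\bigl(1+2g_0+2(N-1)k\bigr)q_1 .\label{eq:energy}
\end{equation}

We now describe $\cL(E)$ without reference to the $N$-particle system. For an even elliptic operator $P$ and $t=x-\omega_i$, write $Pt^s=\sum_{n\in\Z}\chi_n^{(i)}(s)t^{s-2n}$. Let $\cM$ be the space of those $P$ for which, for every $n\ge1$, the polynomial $\chi_n^{(i)}(s)$ is divisible by
\begin{equation}
\begin{array}{ll}
\prod_{j=0}^{n-1}(s-1+g_i-2j)\,\prod_{j=0}^{n-1}(s-g_i-2j)&(i=1,2,3),\\[2mm]
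\prod_{j=0}^{n-1}(s-1+g_0-2j)\,\prod_{j=1}^{n-1}(s-g_0+2k-2j)&(i=0).
\end{array}\label{eq:div}
\end{equation}
Put $O_s=t^s\C[[t^2]]$. For generic couplings the conditions \eqref{eq:div} say that
\begin{equation}
\begin{array}{lll}
PO_{1-g_i}\subset O_{1-g_i},& PO_{g_i}\subset O_{g_i}&\text{at }\omega_1,\omega_2,\omega_3,\\[1mm]
PO_{1-g_0}\subset O_{1-g_0},& PO_{g_0-2k+2}\subset O_{g_0-2k}&\text{at }0 .
\end{array}\label{eq:map}
\end{equation}

\begin{lem}\label{lem:M}
A non-zero element of $\cM$ has even order and constant leading coefficient. If its order is $2N$, it is Fuchsian with the exponents \eqref{eq:scheme}.
\end{lem}
\begin{proof}
Let the order be $d$, and let the leading coefficient vanish to order $o_i\in\Z$ at $\omega_i$. For $2n=d-o_i$ the polynomial $\chi^{(i)}_n$ has degree exactly $d$. Hence \eqref{eq:div} gives $o_i\ge0$ for $i\ne0$ and $o_0\ge-1$. An elliptic function with at most one simple pole is constant, and then $d$ is even by parity.

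If $d=2N$, then \eqref{eq:div} forces $\chi_n^{(i)}=0$ for $n>N$. So the operator is Fuchsian, and $\chi_N^{(i)}$ is its indicial polynomial. This gives all exponents but one. The residues of the coefficient of $\partial^{2N-1}$ add up to zero, so the sum of all the exponents at the four points is $4N(2N-1)$. This Fuchs relation shows that the last exponent is $\nu$.
\end{proof}

\begin{thm}\label{thm:ode}
For all admissible couplings, $E\mapsto\cL(E)$ is a bijection from $\C^N$ onto the set of monic operators of order $2N$ in $\cM$. This map and its inverse are polynomial, and holomorphic in the couplings. For generic couplings, these operators are exactly the monic even elliptic Fuchsian operators with the exponents \eqref{eq:scheme} and without logarithmic solutions.
\end{thm}
\begin{proof}
The case $N=1$ is clear, so let $N\geq2$. We first assume that the couplings are generic and study $\cL(E)$ at its singular points.

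Let $i\ne0$. Apply Proposition \ref{prop:loc} at $(\omega_i,0,\dots,0)$ with the basis $1,\xi_1^2,\dots,\xi_1^{2N-2}$. It shows that $\cL(E)$ has solutions in $O_{g_i}$ whose first $N$ coefficients are arbitrary. The same holds for $O_{1-g_i}$, because $H_r$ and $\delta'$ are unchanged by $g_i\to1-g_i$.

For the point $x=0$ we use the monodromy near the origin. Put $[c]=\exp(\pi\sqrt{-1}c)$. At a general point of a mirror with coupling $c$, Proposition \ref{prop:loc} gives $|W|/2$ independent solutions in $M_c$. By the symmetry $c\to1-c$ it gives as many in $M_{1-c}$. Hence the half-turn $T$ about the mirror, followed by the reflection, satisfies
\begin{equation}
(T-[c])(T-[1-c])=0 .\label{eq:hecke}
\end{equation}
Consider the solutions in the chamber $x_1>\dots>x_N>0$ near the origin. Let $T_0$ be the half-turn about $x_N=0$, and $T_j$ the one about $x_{N-j}=x_{N-j+1}$. They define a representation of the Hecke algebra of type $B_N$. The element
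\[
Y=T_{N-1}\cdots T_1T_0T_1\cdots T_{N-1}
\]
is the path on which $x_1$ makes a half-turn about $0$ while the smaller coordinates stay fixed. On solutions regular on the axis, $Y$ therefore acts as the half-turn of the equation $\cL(E)q=0$ about $x=0$.

For generic couplings the Hecke algebra is semisimple, and its irreducible modules are labelled by pairs of Young diagrams \cite{AK}. Restriction to $T_0,\dots,T_{N-2}$ removes one box. On the corresponding summand, $Y$ is the scalar $[g_0+2kc]$ or $[1-g_0+2kc]$, where $c$ is the content of the box, according as the box lies in the first or the second diagram. On solutions regular on the axis we have $T_0=[g_0]$ and $T_1=\dots=T_{N-2}=[k]$. This character has the label $((N-1),\emptyset)$, to which a box can be added in three ways. So $Y$ is diagonalizable on these solutions, with eigenvalues among $[\nu]$, $[g_0-2k]$ and $[1-g_0]$. In other words, $\cL(E)$ has no logarithmic solutions at $0$, and each exponent is congruent modulo $2$ to $\nu$, $g_0-2k$ or $1-g_0$.

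Fix $E$, and take the generic couplings close to $k=0$, $g=(1,1,1,1)$. At that point the exponents are $0,1,\dots,2N-1$, by \eqref{eq:k0}. By continuity, the exponents at $0$ are
\[
1-g_0+2j,\qquad g_0+2j+\kappa_j\qquad(0\le j<N),
\]
with $\kappa_j\in\{2(N-1)k,\,-2k\}$. The Fuchs relation gives $\sum_j\kappa_j=0$, so exactly one $\kappa_j$ equals $2(N-1)k$. It is $\kappa_0$, because $q_E$ has exponent $\nu$. Thus the exponents are \eqref{eq:scheme}.

A monic $P\in\cF_{2N}$ with the exponents \eqref{eq:scheme} and without logarithmic solutions satisfies \eqref{eq:map}. Indeed, if it has solutions in $O_s$ with exponents $s,s+2,\dots,s+2n-2$, then $O_s$ is spanned by them and $O_{s+2n}$, so that $PO_s\subset O_{s+2n-2N}$. Hence $\cL(E)\in\cM$ for the couplings just considered. The conditions \eqref{eq:div} are holomorphic in the couplings. Therefore $\cL(E)\in\cM$ for all admissible couplings and all $E$, and every $P_\beta$ lies in $\cM$.

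By Lemma \ref{lem:M} and Proposition \ref{prop:trace} (i), the operators $P_0,P_{1_1},\dots,P_{1_N}$ form a basis of the elements of $\cM$ of order at most $2N$. Every other $P_\beta$ is a combination of the $P_{1_r}$ with $2r>|\beta|$. Thus
\[
\cL(E)=P_0+\sum_{r=1}^N\bigl(E_r+\text{a polynomial in }E_1,\dots,E_{r-1}\bigr)P_{1_r},
\]
which proves the first two assertions. The last one follows from Lemma \ref{lem:M}, the absence of logarithms shown above, and the preceding paragraph.
\end{proof}

If no exponent at $0$ lies in $\nu+2\Z_{>0}$, then $q_E$ is the only solution in $O_\nu$ with first coefficient $1$. This is the case for generic couplings, and also for $k\ge1$, $g_0>-\frac12$. In the remaining cases the coefficients of $q_E$ are obtained as limits.

We can now verify \eqref{eq:N2}. The operators $h$, $\wp$ and $\wp'\partial$ preserve $O_{g_i}$ and $O_{1-g_i}$ at $\omega_i$ for $i\ne0$. At $x=0$, the right hand side of \eqref{eq:N2} has the exponents \eqref{eq:scheme}, and $\chi_1^{(0)}(s)=(E_1-2u_0)(s-g_0)(s-1+g_0)$. So it lies in $\cM$. Comparison with \eqref{eq:energy} shows that its parameter $E_1$ is the eigenvalue of $H$.

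\section{Monodromy and spectrum}\label{sec:spec}

Let the couplings be generic and $N\ge2$. The system \eqref{eq:sys} descends to the space of unordered $N$-tuples of distinct points $z_j=\wp(x_j)$ in $\C\setminus\{e_1,e_2,e_3\}$. Let $\mathsf H$ be the quotient of the group algebra of its fundamental group by the relations \eqref{eq:hecke}. This is the double affine Hecke algebra of type $C^\vee C_N$ at $q=1$ \cite{EGO}.

For an $\mathsf H$-module $M$, let $M'$ be the subspace on which $T_0=[g_0]$ and $T_1=\dots=T_{N-2}=[k]$. Keeping $z_2,\dots,z_N$ near $\infty$ and moving $z_1$, we obtain a representation of $\pi_1(\C\setminus\{e_1,e_2,e_3\})$ on $M'$. Chalykh and Ryan \cite{CR}, settling a conjecture of \cite{EGO}, proved the following. The irreducible finite-dimensional $\mathsf H$-modules have dimension $2^NN!$. The map $M\mapsto M'$ is a bijection from their isomorphism classes onto those of the $2N$-dimensional representations whose local monodromies are diagonalizable with the eigenvalues $[s]$, where $s$ runs through \eqref{eq:scheme}. We use this result only in the next corollary.

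\begin{cor}\label{cor:mon}
For generic couplings and every $E$, the monodromy representation of \eqref{eq:sys} is irreducible. It is the unique irreducible $\mathsf H$-module $M$ for which $M'$ is the monodromy representation of $\cL(E)q=0$ in the variable $z=\wp(x)$.
\end{cor}
\begin{proof}
The solutions form an $\mathsf H$-module $M$ of dimension $2^NN!$, which is therefore irreducible. The space $M'$ contains the solutions regular on the axis, and both spaces have dimension $2N$. The trace commutes with continuation in $x_1$.
\end{proof}

We turn to the self-adjoint problem. Assume that
\begin{equation}
\omega_1>0,\quad \omega_3\in\sqrt{-1}\,\R,\qquad k>0,\quad g_0,g_1>-\tfrac12,\quad g_2,g_3\in\R .\label{eq:real}
\end{equation}
Let $\Omega=\{\omega_1>x_1>\dots>x_N>0\}$. Proposition \ref{prop:loc} applies at every point of $\overline\Omega$. Let $\cR\subset L^2(\Omega)$ be the space of functions on $\Omega$ which are regular at every point of $\overline\Omega$. By Lemma \ref{lem:init} it is stable under $\cA$.

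\begin{prop}\label{prop:sa}
The operator $H$ is essentially self-adjoint on $\cR$ and has compact resolvent. The space $L^2(\Omega)$ has an orthonormal basis of joint eigenfunctions of $H_1,\dots,H_N$ which lie in $\cR$.
\end{prop}

The proof is given in the appendix. The set of the corresponding eigenvalues $E$ is the \emph{joint spectrum}.

\begin{thm}\label{thm:spec}
Assume \eqref{eq:real}. The joint spectrum is simple, and the eigenfunction with eigenvalue $E$ is $\Psi_E$. A point $E\in\C^N$ belongs to the joint spectrum if and only if the principal solution of $\cL(E)q=0$, continued along $(0,\omega_1)$, satisfies
\begin{equation}
q_E\in(\omega_1-x)^{g_1}\,\C\{(\omega_1-x)^2\}\quad\text{near }x=\omega_1 .\label{eq:quant}
\end{equation}
\end{thm}
\begin{proof}
A joint eigenfunction in $\cR$ is regular at the origin, so it is a multiple of $\Psi_E$. It is also regular at $a_1=(\omega_1,0,\dots,0)$, which gives \eqref{eq:quant}.

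For the converse, regard $S_a(E)$ for $a\in\overline\Omega$ as a space of solutions on $\Omega$. We have $S_a(E)\subset S_b(E)$ for $b\in\overline\Omega$ near $a$, and the dimension is constant on each open face of the simplex $\overline\Omega$. So $S_a(E)$ depends only on the face which contains $a$. In particular, $\Psi_E$ is regular on the open edge from $0$ to $a_1$ and on all walls through the origin.

Assume \eqref{eq:quant}. By Proposition \ref{prop:loc} there is $\Psi\in S_{a_1}(E)$ whose trace has the same first $N$ coefficients at $\omega_1$ as $q_E$. The difference of the two traces lies in $O_{g_1+2N}$. Since $g_1>-\frac12$, all exponents at $\omega_1$ are smaller than $g_1+2N$, and so the difference is zero. Hence $\Psi_E=\Psi$, and $\Psi_E$ is regular on the remaining wall $x_1=\omega_1$.

It remains to pass from the walls to an arbitrary point $a\in\overline\Omega$, for which we argue as in \cite{HO}. Let $B^\circ$ be the complement of the mirrors in a small complex ball $B$ about $a$. The function $f=\Psi_E/\delta_a$ continues along all paths in $B^\circ/W_a$. The fundamental group of this space is generated by the half-turns about the walls of $\Omega$ through $a$ \cite{Br}, and each of them fixes $f$. So $f$ is a single-valued invariant function on $B^\circ$. It extends across an open piece of each mirror, so its Laurent expansion along each mirror has no negative terms. By Hartogs' theorem it is holomorphic on $B$. Thus $\Psi_E\in\cR$.
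\end{proof}

The solutions of the form \eqref{eq:quant} make up an $N$-dimensional subspace of the kernel of $\cL(E)$. So \eqref{eq:quant} consists of $N$ equations for the $N$ unknowns $E_1,\dots,E_N$.

\section{Euler transformation and hidden symmetry}\label{sec:euler}

For $N=1$, an Euler transformation relates the couplings $g$ and $\tilde g$ of \eqref{eq:m} \cite{KS}. We extend it to $\cL(E)$. The argument is an instance of middle convolution for scalar equations \cite{O2}.

A tilde marks the objects attached to $(k,\tilde g)$. The map $g\mapsto\tilde g$ is an involution, and $\tilde m=-m$. Put $z=\wp(x)$, $\vartheta=z\partial_z$ and
\[
\phi=\prod_{i=1}^3(z-e_i)^{g_i/2},\qquad J_m=z(\vartheta+1-m),\qquad \mu=(N-1)k+\frac12\sum_{i=0}^3g_i .
\]
Then
\begin{equation}
\mu=\tilde g_0+\tfrac12+(N-1)k,\qquad \tilde\mu=\mu+m=g_0+\tfrac12+(N-1)k .\label{eq:mu}
\end{equation}
Near $z=\infty$ we write $y_E=q_E/\phi=\sum_{n\ge0}c_nz^{-\mu-n}$, with $c_0=1$.

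\begin{prop}\label{prop:euler}
(i) For admissible couplings there are unique polynomials $r_n$, almost all zero, such that
\begin{equation}
\phi^{-1}\cL(E)\phi=\sum_{n>0}J_m^n\,r_n(\vartheta)+\sum_{n\ge0}\partial_z^n\,r_{-n}(\vartheta).\label{eq:sl2}
\end{equation}
(ii) If $(k,\tilde g)$ is also admissible, there is a bijection $E\mapsto\tilde E$ of $\C^N$ such that
\begin{equation}
\tilde\phi^{-1}\tilde\cL(\tilde E)\tilde\phi=\sum_{n>0}J_{-m}^n\,r_n(\vartheta+m)+\sum_{n\ge0}\partial_z^n\,r_{-n}(\vartheta+m).\label{eq:sl2t}
\end{equation}
It satisfies $\tilde E_1=E_1$ and
\begin{equation}
\tilde y_{\tilde E}=\sum_{n\ge0}\frac{(\mu+m)_n}{(\mu)_n}\,c_nz^{-\mu-m-n}.\label{eq:yt}
\end{equation}
\end{prop}
\begin{proof}
Suppose first that the couplings are generic, and put $P=\phi^{-1}\cL(E)\phi$. In the variable $z$, the conditions \eqref{eq:map} say that $P$ preserves the spaces
\[
\C[[z-e_i]],\qquad z^{m-1}\C[[z^{-1}]],\qquad (z-e_i)^{1/2-g_i}\C[[z-e_i]],
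\]
and that it maps $z^{Nk-\mu-1}\C[[z^{-1}]]$ into $z^{Nk-\mu}\C[[z^{-1}]]$. The first condition means that $P$ has polynomial coefficients. The second means that its homogeneous part of degree $n>0$ annihilates $z^{m-1},\dots,z^{m-n}$. Together they are equivalent to \eqref{eq:sl2}.

Let $P^\sharp$ be the right hand side of \eqref{eq:sl2t}. It has the same leading part as $P$, and it satisfies the first two conditions for $\tilde g$. For $e\in\C$ define
\[
I_e(z-e)^s=\frac{\Gamma(s+1)}{\Gamma(s+1-m)}(z-e)^{s-m}.
\]
A direct check gives $I_e\partial_z=\partial_zI_e$, $I_e\vartheta=(\vartheta+m)I_e$ and $I_eJ_m=J_{-m}I_e$. Hence $I_eP=P^\sharp I_e$. The maps $I_{e_i}$ and $I_0$ carry the spaces in the last two conditions bijectively onto the corresponding spaces for $\tilde g$. So $P^\sharp$ satisfies all four conditions, and Theorem \ref{thm:ode} gives $\tilde E$. The right hand side of \eqref{eq:yt} is a multiple of $I_0y_E$, so it is the principal solution.

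The polynomials $r_n$ are obtained from $P$ by division by monic polynomials. Therefore \eqref{eq:sl2}, \eqref{eq:sl2t} and \eqref{eq:yt} extend by continuity to all admissible couplings. Here $(\mu)_n\ne0$ by \eqref{eq:mu}. Exchanging $g$ and $\tilde g$ gives the inverse of $E\mapsto\tilde E$.

Finally, $c_1=q_1+\frac12\sum_{i=1}^3g_ie_i$. So \eqref{eq:energy} reads
\[
E_1/N=\sum_{i=1}^3e_i\,g_i(g_i-1+2\mu+2m)-4(\mu+m)c_1 .
\]
In the same way,
\[
\tilde E_1/N=\sum_{i=1}^3e_i(g_i+m)(g_i+m-1+2\mu)-4\mu\tilde c_1 .
\]
These are equal, because $\mu\tilde c_1=(\mu+m)c_1$ and $e_1+e_2+e_3=0$.
\end{proof}

\begin{thm}\label{thm:sym}
Assume \eqref{eq:real} for both $g$ and $\tilde g$. Then $E\mapsto\tilde E$ maps the joint spectrum for $g$ onto the joint spectrum for $\tilde g$. The operators $H^{(g)}$ and $H^{(\tilde g)}$ have the same eigenvalues with the same multiplicities.
\end{thm}
\begin{proof}
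The map $z=\wp(x)$ sends $(0,\omega_1]$ onto $[e_1,\infty)$, and \eqref{eq:quant} says that $y_E$ is holomorphic in a neighbourhood of this ray. By \eqref{eq:mu}, the numbers $\mu$ and $\mu+m$ are positive. Choose an integer $n\geq0$ with $n>m$. Termwise integration and \eqref{eq:yt} give, for large $z$,
\[
\tilde y_{\tilde E}(z)=\frac{(-1)^n\,\Gamma(\mu)}{\Gamma(\mu+m)\Gamma(n-m)}\int_0^\infty t^{n-m-1}y_E^{(n)}(z+t)\,dt .
\]
If $y_E$ is holomorphic near $[e_1,\infty)$, so is the right hand side. The converse follows by exchanging $g$ and $\tilde g$. Now apply Theorem \ref{thm:spec} and the equality $\tilde E_1=E_1$.
\end{proof}

\begin{cor}\label{cor:S4}
Assume \eqref{eq:real}, and suppose that the sum of any two of the numbers
\[
g_0+g_2-1,\qquad g_0-g_2,\qquad g_1+g_3-1,\qquad g_1-g_3
\]
exceeds $-2$. Then the spectrum of $H^{(g)}$ is invariant under all permutations of these four numbers.
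\end{cor}
\begin{proof}
The three adjacent transpositions are $g_2\to1-g_2$, $g\to\tilde g$ and $g_3\to1-g_3$. The first and the last do not change the operator. The hypothesis gives \eqref{eq:real} on the whole orbit.
\end{proof}

\section{Generalized Darboux transformation in $N$ variables}\label{sec:darboux}

In this section the periods and $k\in\C$ are arbitrary, and the number $m$ of \eqref{eq:m} is a positive integer. Put $z_j=\wp(x_j)$. From now on $D_j$ denotes the Dunkl operator of the symmetric group in the variables $z$,
\[
D_j=\frac{\partial}{\partial z_j}+k\sum_{l\ne j}\frac{1-s_{jl}}{z_j-z_l},
\]
where $s_{jl}$ exchanges $z_j$ and $z_l$. The product $K=D_1\cdots D_N$ acts on symmetric functions as a differential operator. With this understanding we set
\begin{equation}
L=\prod_{j}\wp'(x_j)^m\,\Phi\circ K^m\circ\Phi^{-1},\qquad \Phi=\prod_{j<l}(z_j-z_l)^k\prod_j\phi(z_j).\label{eq:L}
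\end{equation}
Then $L\in\cD$, and its leading part is $(\partial_{x_1}\cdots\partial_{x_N})^m$. It is invariant under permutations, and it is multiplied by $(-1)^m$ under each sign change. For $N=1$ it is the operator of \cite[Proposition 3.2]{T2}.

For admissible couplings, \eqref{eq:sl2} shows that $\cL(E)$ preserves the space $V$ spanned by $\phi,\phi z,\dots,\phi z^{m-1}$. We put $P_V(E)=\det(\cL(E)|_V)$.

\begin{thm}\label{thm:darboux}
(i) We have $H^{(\tilde g)}L=LH^{(g)}$.

(ii) There is an isomorphism $\varphi:\cA\to\tilde\cA$, preserving leading parts, such that $LP=\varphi(P)L$ for all $P\in\cA$.

(iii) For admissible couplings, $\tr{L}\,L=P_V(H_1,\dots,H_N)$.
\end{thm}
\begin{proof}
(i) Set $G=g_1+g_2+g_3$, $\eta=1+(N-1)k$ and
\[
p(z)=\prod_{i=1}^3(z-e_i)=z^3+p_1z+p_0,\qquad
\sum_{i=1}^3\frac{(g_i-\frac12)p(z)}{z-e_i}=a_2z^2+a_1z+a_0 .
\]
The algebraic form of the Hamiltonian (cf.\ \cite{T1}) is
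\begin{align*}
\Phi^{-1}H\Phi=c-4\sum_j\Bigl\{&p(z_j)\Bigl(\partial_{z_j}+\sum_{l\ne j}\frac{2k}{z_j-z_l}+\sum_{i=1}^3\frac{g_i+\frac12}{z_j-e_i}\Bigr)\partial_{z_j}\\
&+(\eta-m)\mu z_j\Bigr\},
\end{align*}
where $c=\sum_{i=1}^3e_i\bigl(N(G-g_i)^2-2N(N-1)kg_i\bigr)$. We rewrite it in terms of Dunkl operators, in the spirit of \cite{FG}. On symmetric functions we have, for any polynomial $F$,
\begin{gather*}
\sum_jD_jF(z_j)D_j=\sum_j\Bigl(F(z_j)\partial_{z_j}+F'(z_j)+\sum_{l\ne j}\frac{2kF(z_j)}{z_j-z_l}\Bigr)\partial_{z_j},\\
(z_jD_j-m)z_j=z_j^2\partial_{z_j}+(\eta-m)z_j,\qquad
\sum_jD_jz_j^2=\sum_j(z_j^2\partial_{z_j}+2\eta z_j).
\end{gather*}
Put $b=a_2-\eta+m$, so that $2\eta+b=\mu$. These formulas give
\begin{align}
\Phi^{-1}H\Phi=c-4\sum_j\bigl\{&(D_jz_j+b)(z_jD_j-m)z_j+p_1D_jz_jD_j\label{eq:HD}\\
&+p_0D_j^2+a_1z_jD_j+a_0D_j\bigr\}.\nonumber
\end{align}

For a symmetric polynomial $F$ one has the standard relation $[F(D),z_j]=(\partial_jF)(D)$. Taking $F(D)=K^m$ we get, on all functions,
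\[
K^mz_jD_j=(z_jD_j+m)K^m,\qquad K^mD_jz_j=(D_jz_j+m)K^m .
\]
Consequently
\[
K^m(z_jD_j-m)z_j=z_jK^mD_jz_j=(z_jD_j+m)z_jK^m .
\]
Thus moving $K^m$ from the left of \eqref{eq:HD} to its right makes the replacement
\[
(m,\,b,\,a_1,\,a_0,\,c)\to(-m,\;b+m,\;a_1,\;a_0+mp_1,\;c-4Nma_1).
\]
Since $a_2=G-\frac32$ and $a_1=\sum_{i=1}^3g_ie_i$, this is exactly the effect of $g\to\tilde g$. Moreover $\tilde\Phi$ is a constant multiple of $\Phi\prod_j\wp'(x_j)^m$. This proves (i).

(ii) Transposing (i) gives $\tr{L}H^{(\tilde g)}=H^{(g)}\,\tr{L}$. Hence $R=\tr{L}\,L$ lies in $\cA$, and $LP\,\tr{L}$ lies in $\tilde\cA$ for every $P\in\cA$. Put $\tilde R=L\,\tr{L}$ and $\varphi(P)=(LP\,\tr{L})/\tilde R$. Since $R$ commutes with $\cA$, the map $\varphi$ is a homomorphism into the fraction field of $\tilde\cA$. For every $n$ we have $\varphi(P)^n\tilde R=LP^n\,\tr{L}\in\tilde\cA$. As $\tilde\cA$ is a polynomial ring, this forces $\varphi(P)\in\tilde\cA$. The ring $\cD$ has no zero divisors, so $\varphi(P)L=LP$. It follows that $\varphi$ preserves leading parts, and therefore it is bijective.

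(iii) Give $E_r$ the weight $2r$, and regard $R$ as a polynomial in $E$. Its part of highest weight is $E_N^m$. By Proposition \ref{prop:trace} (i), the same is true of $P_V$. It is therefore enough to prove that $P_V$ divides $R$, and it is enough to do so for a dense set of couplings with the given $m$.

We first show that $P_V$ is square-free on a dense open set. Being monic in $E_N$, it is square-free exactly when its discriminant in $E_N$ is non-zero, so one example suffices. Take $k=0$ and let $g_1\to\infty$, with $m,g_2,g_3$ fixed. Up to an additive constant, the operator $-\phi^{-1}h\phi/(4g_1)$ tends to $(z-e_2)(z-e_3)\partial_z+(1-m)z$. This limit has the eigenvectors $(z-e_2)^j(z-e_3)^{m-1-j}$, with distinct eigenvalues. So for large $g_1$ the operator $h|_V$ has $m$ distinct eigenvalues $\lambda$. By \eqref{eq:k0}, $P_V$ is then the product of the distinct irreducible polynomials $\prod_j(\epsilon_j-\lambda)$.

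We may thus assume that $P_V$ is square-free and that $1,k,g_0$ are linearly independent over $\Q$. Suppose that $P_V(E)=0$. By Proposition \ref{prop:trace} there is a solution $\Psi\ne0$, regular on the axis, with $\rho\Psi=\phi y$ and $y$ a polynomial of degree less than $m$. By (ii), $L\Psi$ solves a system \eqref{eq:sys} with couplings $\tilde g$. By Lemma \ref{lem:mirror}, it is regular on the axis for these couplings. We claim that its trace is zero.

Expand into terms homogeneous in $z'=(z_2,\dots,z_N)$, for $z'$ large. Up to a constant factor,
\[
\Psi/\Phi=(z_2\cdots z_N)^{-\mu}\,y(z_1)+\text{terms of lower degree}.
\]
Likewise, the trace of $L\Psi$ is read off from the term of degree $-(N-1)(\mu+m)$ in $K^m(\Psi/\Phi)$. By descending induction on $j$, the product $D_j\cdots D_N$ acts on symmetric functions as a differential operator which involves only $z_j,\dots,z_N$ and is at most linear in each derivative. So $K$ is a sum of products of $N$ factors $\partial_{z_j}$ or $(z_j-z_l)^{-1}$, in which $\partial_{z_1}$ occurs at most once. Every other factor has degree at most $-1$ in $z'$, and its term of degree $-1$ does not involve $z_1$. Hence the part of $K$ of highest degree is $K'\partial_{z_1}$, where $K'$ has degree $-(N-1)$ and involves only $z'$. The term in question is therefore a multiple of $y^{(m)}(z_1)=0$.

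By Proposition \ref{prop:trace} we get $L\Psi=0$, and so $R(E)=0$. Since $P_V$ is square-free, it divides $R$.
\end{proof}

If $P_V(E)\ne0$, the theorem shows that $L$ maps the solutions of \eqref{eq:sys} isomorphically onto those of the corresponding system for $\tilde g$. The coefficients of $L$ are elliptic. So the two systems have the same monodromy on the complement of the mirrors in $(\C/\Lambda)^N$. The example in the introduction is the case $N=2$, $g=(3,1,1,0)$, $m=1$.

\section{Finite-gap property}\label{sec:fg}

Let $g_0,\dots,g_3$ be positive integers, and let $k\in\C$ be arbitrary. Put $\theta_i=g_i-\frac12$. The Hamiltonian depends only on the numbers $\theta_i^2$. For $\varepsilon\in\{\pm1\}^4$ set $m_\varepsilon=\frac12\sum_i\varepsilon_i\theta_i$.

If $m_\varepsilon$ is a positive integer, we apply Theorem \ref{thm:darboux} with $\theta$ replaced by $(\varepsilon_0\theta_0,-\varepsilon_1\theta_1,-\varepsilon_2\theta_2,-\varepsilon_3\theta_3)$. This gives an operator $L_\varepsilon$ of order $Nm_\varepsilon$. It intertwines the Hamiltonians for $\theta$ and for $\theta-m_\varepsilon\varepsilon$, which is the reflection of $\theta$ in the hyperplane orthogonal to $\varepsilon$. If $m_\varepsilon=0$ we put $L_\varepsilon=1$.

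The number $m_\varepsilon$ is an integer for exactly eight vectors $\varepsilon$, and they form four mutually orthogonal pairs $\pm\varepsilon$. From each pair choose one vector with $m_\varepsilon\ge0$, and call the resulting set $\Sigma$. Each of the four reflections leaves the numbers $m_\varepsilon$ of the other three unchanged, and their product sends $\theta$ to $-\theta$. We apply the four Darboux transformations one after another, in any order, and denote the product by $A$. It commutes with $H$ and has the leading part
\[
(\partial_{x_1}\cdots\partial_{x_N})^d,\qquad d=\sum_{\varepsilon\in\Sigma}m_\varepsilon .
\]
The number $d$ is odd, because $\sum_{\varepsilon\in\Sigma} m_\varepsilon\varepsilon=2\theta$. So $A$ is \emph{skew}: it is invariant under permutations and changes sign under each sign change. In particular $A\notin\cA$.

We recall the case $N=1$ from \cite[Proposition 6.6 and Theorem 6.9]{T2}; see also \cite{T3}. Let $P(E)$ be the product of the characteristic polynomials of $h$ on the four spaces $V$ attached to $\Sigma$. There is a monic skew operator of order $d$ which commutes with $h$ and has square $-P(h)$. The roots of $P$ are distinct for generic periods.

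\begin{thm}\label{thm:fg}
(i) The operator $A$ commutes with $H_1,\dots,H_N$.

(ii) It does not depend on the order of the four transformations, and
\[
(-1)^NA^2=\prod_{\varepsilon\in\Sigma}\tr{L_\varepsilon}\,L_\varepsilon .
\]

(iii) Suppose that $P(E)$ has distinct roots. Then for all $k\notin\Z$, with finitely many exceptions, the commutant of $H$ in $\cD$ is $\cA\oplus\cA A$.
\end{thm}
\begin{proof}
(i) By Theorem \ref{thm:darboux} (ii), we have $AQ=\varphi(Q)A$ for $Q\in\cA$, where $\varphi$ is an automorphism of $\cA$ which preserves leading parts. Since $A^2\in\cA$, we have $\varphi^2=1$. So $\varphi$ changes the sign of $\varphi(Q)-Q$ and preserves its leading part. Hence $\varphi(Q)=Q$.

(ii) Suppose that $A^2\in\cA$ is square-free, and let $B\in\cD$ be skew and commute with $H$. Then $F=BA$ and $B^2$ lie in $\cA$. From $BA^2=FA$ we see that $B$ commutes with $\cA$ and with $A$. Thus $F^2=B^2A^2$, so $A^2$ divides $F$, and
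\begin{equation}
B\in\cA A .\label{eq:skew}
\end{equation}

Fix periods for which $P$ has distinct roots. For $N=1$, the same argument shows that $A$ is the operator recalled above. For general $N$ and $k=0$, the operators $A$ and $L_\varepsilon$ are products of the corresponding operators in one variable. Both sides of the formula in (ii) are then equal to $\prod_jP(h(x_j))$, which is square-free in $\cA$. Both sides are polynomial in $k$ and monic in $H_N$. So both are square-free for all but finitely many $k$.

For these $k$, \eqref{eq:skew} and a comparison of leading parts show that $A$ is independent of the order and that $\tr{A}=(-1)^NA$. Given $\varepsilon\in\Sigma$, we may therefore write $A=BL_\varepsilon$, where $B$ is the product of the other three transformations. With $\varphi_\varepsilon$ the isomorphism attached to $L_\varepsilon$, we get
\[
(-1)^NA^2=\tr{L_\varepsilon}\,(\tr{B}B)\,L_\varepsilon=\tr{L_\varepsilon}\,L_\varepsilon\;\varphi_\varepsilon^{-1}(\tr{B}B).
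\]
So each of the four factors $\tr{L_\varepsilon}\,L_\varepsilon$ divides $A^2$. They are pairwise coprime, and their product has the same leading part as $(-1)^NA^2$. This proves (ii) for a dense set of periods and of values of $k$. The general case follows by continuity from \eqref{eq:L}.

(iii) Let $B\in\cD$ commute with $H$. Its odd part under a reflection $x_j\leftrightarrow\pm x_l$ also commutes with $H$. By Lemma \ref{lem:mirror} this odd part vanishes, since $k\notin\Z$. Hence $B$ is the sum of a $W$-invariant operator and a skew operator, and \eqref{eq:skew} applies.
\end{proof}

By Theorem \ref{thm:darboux} (iii), each factor in (ii) is a determinant of size $m_\varepsilon$ whenever the couplings used for $L_\varepsilon$ are admissible, for instance if $k\notin\Q$. The hyperelliptic spectral curve of the Treibich--Verdier potential thus becomes a double cover of $\C^N$, branched along the zeros of these determinants.

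\appendix

\section{Proofs of Propositions \ref{prop:loc} and \ref{prop:sa}}

\begin{proof}[End of the proof of Proposition \ref{prop:loc}]
Take $a$ as the origin, and let $f=\sum f_n$ be a formal solution, with $f_n$ homogeneous of degree $n$. Let $w_1=1,w_2,\dots,w_{|W|}$ be a homogeneous basis of $\C[\xi]$ over $\C[\xi]^W$.

Consider operators whose coefficients are meromorphic at $a$ with poles on the mirrors. Suppose that the expansion of such an operator begins in degree at least $-n$. We can cancel its leading part by subtracting terms $c(x)w_j(\partial)\prod_r(H_r^a-E_r)^{\beta_r}$, and by Lemma \ref{lem:init} these terms also begin in degree at least $-n$. By induction on the order, the operator acts on solutions as $\sum_jc_j(x)w_j(\partial)$, where $c_j$ begins in degree at least $\deg w_j-n$.

Apply this to the operators $\partial_lw_j(\partial)$. We obtain a first order system for the functions $w_j(\partial)f$. The same reduction applied to the $H_r$ gives a first order system which is holomorphic off the mirrors, and this proves the assertion on analytic continuation.

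Let $B$ be a closed polydisc which does not meet the mirrors through $a$. For $v\in B$, the formal series $F_j(t)=t^{\deg w_j}(w_j(\partial)f)(tv)$ satisfy
\[
t\,\frac{dF}{dt}=M(t,v)F,
\]
where the matrix $M$ is holomorphic near $\{0\}\times B$. For large $n$ the matrix $(n-M(0,v))^{-1}$ is bounded uniformly on $B$. The recursion for the coefficients of $F$ then gives $|f_n(v)|\le C^{n+1}$ on $B$. The maximum of a polynomial of degree $n$ on the unit ball is at most $C_1^n$ times its maximum on $B$. Hence $f$ converges near $a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sa}]
Put $X_j=\cos(\pi x_j/\omega_1)$ and
\[
\delta=\prod_j(1-X_j)^{g_0/2}(1+X_j)^{g_1/2}\prod_{j<l}|X_j-X_l|^k .
\]
Then $\cR$ consists of the functions $\delta f$, where $f$ is real analytic on $\R^N$ and invariant under $W$ and $2\omega_1\Z^N$.

The transpose $\tr{H_r}$ is $W$-invariant and commutes with $H$, so it lies in $\cA$. We claim that
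\begin{equation}
\int_\Omega(H_r\delta f_1)\,\delta f_2\,dx=\int_\Omega\delta f_1\,(\tr{H_r}\delta f_2)\,dx .\label{eq:parts}
\end{equation}
For large $k,g_0,g_1$ this is integration by parts without boundary terms. By Lemma \ref{lem:init}, each integrand is $\delta^2$ times a polynomial in the couplings with real analytic coefficients. So both sides are holomorphic for $\operatorname{Re}k>0$ and $\operatorname{Re}g_0,\operatorname{Re}g_1>-\frac12$, and \eqref{eq:parts} follows. Under \eqref{eq:real}, the ring $\cA$ is also stable under complex conjugation. Hence it acts on $\cR$ as a commutative algebra closed under adjoints, and $H$ is symmetric.

Write $H=H_0+U$, where $H_0$ is the trigonometric $BC_N$ Hamiltonian with the same singularities on $\R^N$. The function $U$ is real-valued, real analytic and invariant. Let $\cP_n$ be the space of symmetric polynomials of degree at most $n$ in each $X_j$. The operator $\delta^{-1}H_0\delta$ preserves $\cP_n$. It is triangular on the monomial symmetric polynomials \cite{HO}, with the diagonal entries
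\[
\frac{\pi^2}{\omega_1^2}\sum_j\Bigl(\lambda_j+(N-j)k+\frac{g_0+g_1}2\Bigr)^2,\qquad\lambda_1\ge\dots\ge\lambda_N\ge0 .
\]
So $H_0$ is essentially self-adjoint on $\bigcup_n\delta\cP_n$, it has compact resolvent, and $H_0\ge(\pi n/\omega_1)^2$ on the orthogonal complement of $\delta\cP_n$. Since $U$ is bounded and $H$ is symmetric on $\cR$, the first assertion follows.

Let $\delta f$ be an eigenfunction of the closure of $H$. Let $d_n$ be its distance from $\delta\cP_n$, with $d_n=\|\delta f\|$ for $n<0$. We can write $U=\sum_j U_j$ with $U_j\in\cP_j$ and $\sup|U_j|\le C\gamma^j$ for some $\gamma<1$. Projecting the eigenvalue equation onto the complement of $\delta\cP_n$ gives
\[
n^2d_n\le C_1\sum_{j\ge0}\gamma^jd_{n-j}.
\]
By induction, $d_n=O(\gamma_1^n)$ for any $\gamma_1\in(\gamma,1)$.

For $F\in\cP_n$ with $n\geq1$ we have $\sup|F|\le C_2n^{C_3}\|\delta F\|$. Indeed, by Bernstein's inequality $|F|$ exceeds half of its maximum on a ball of radius comparable to $1/n$, and the integral of $\delta^2$ over such a ball is at least a constant times a fixed power of $1/n$. Hence $f$ is a sum of trigonometric polynomials of degrees $n=0,1,2,\dots$ whose maxima decay exponentially. So $f$ is real analytic, and $\delta f\in\cR$.

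Thus the eigenspaces of $H$ are finite-dimensional subspaces of $\cR$. Each of them is stable under $\cA$, which is commutative and closed under adjoints. So each has an orthonormal basis of joint eigenfunctions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACL} P. Argyres, O. Chalykh and Y. L\"u, Inozemtsev system as Seiberg--Witten integrable system, arXiv:2101.04505.

\bibitem{AK} S. Ariki and K. Koike, A Hecke algebra of $(\Z/r\Z)\wr S_n$ and construction of its irreducible representations, \emph{Adv. Math.} \textbf{106} (1994), 216--243.

\bibitem{Br} E. Brieskorn, Die Fundamentalgruppe des Raumes der regul\"aren Orbits einer endlichen komplexen Spiegelungsgruppe, \emph{Invent. Math.} \textbf{12} (1971), 57--61.

\bibitem{CEO} O. Chalykh, P. Etingof and A. Oblomkov, Generalized Lam\'e operators, \emph{Comm. Math. Phys.} \textbf{239} (2003), 115--153.

\bibitem{CR} O. Chalykh and B. Ryan, DAHAs of type $C^\vee C_n$ and character varieties, arXiv:2410.23456.

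\bibitem{DJO} C. F. Dunkl, M. F. E. de Jeu and E. M. Opdam, Singular polynomials for finite reflection groups, \emph{Trans. Amer. Math. Soc.} \textbf{346} (1994), 237--256.

\bibitem{EGO} P. Etingof, W. L. Gan and A. Oblomkov, Generalized double affine Hecke algebras of higher rank, \emph{J. Reine Angew. Math.} \textbf{600} (2006), 177--201.

\bibitem{FG} F. Finkel, D. G\'omez-Ullate, A. Gonz\'alez-L\'opez, M. A. Rodr\'{\i}guez and R. Zhdanov, $A_N$-type Dunkl operators and new spin Calogero--Sutherland models, \emph{Comm. Math. Phys.} \textbf{221} (2001), 477--497.

\bibitem{He} G. J. Heckman, A remark on the Dunkl differential-difference operators, in \emph{Harmonic analysis on reductive groups}, Progr. Math. \textbf{101}, Birkh\"auser, 1991, 181--191.

\bibitem{HO} G. J. Heckman and E. M. Opdam, Root systems and hypergeometric functions I, \emph{Compositio Math.} \textbf{64} (1987), 329--352.

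\bibitem{Ino} V. I. Inozemtsev, Lax representation with spectral parameter on a torus for integrable particle systems, \emph{Lett. Math. Phys.} \textbf{17} (1989), 11--17.

\bibitem{IMV} M. V. Ioffe, J. Mateos Guilarte and P. A. Valinevich, A class of partially solvable two-dimensional quantum models with periodic potentials, \emph{Nuclear Phys. B} \textbf{790} (2008), 414--431.

\bibitem{KS} A. Ya. Kazakov and S. Yu. Slavyanov, Integral equations for special functions of Heun class, \emph{Methods Appl. Anal.} \textbf{3} (1996), 447--456.

\bibitem{KT} Y. Komori and K. Takemura, The perturbation of the quantum Calogero--Moser--Sutherland system and related results, \emph{Comm. Math. Phys.} \textbf{227} (2002), 93--118.

\bibitem{KMS} V. B. Kuznetsov, V. V. Mangazeev and E. K. Sklyanin, $Q$-operator and factorised separation chain for Jack polynomials, \emph{Indag. Math.} \textbf{14} (2003), 451--482.

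\bibitem{O1} T. Oshima, Completely integrable systems with a symmetry in coordinates, \emph{Asian J. Math.} \textbf{2} (1998), 935--955.

\bibitem{O2} T. Oshima, \emph{Fractional calculus of Weyl algebra and Fuchsian differential equations}, MSJ Memoirs \textbf{28}, 2012.

\bibitem{OS} T. Oshima and N. Shimeno, Heckman--Opdam hypergeometric functions and their specializations, \emph{RIMS K\^oky\^uroku Bessatsu} \textbf{B20} (2010), 129--162.

\bibitem{Ra} E. M. Rains, Elliptic double affine Hecke algebras, \emph{SIGMA} \textbf{16} (2020), 111.

\bibitem{Ru} S. N. M. Ruijsenaars, Hilbert--Schmidt operators vs.\ integrable systems of elliptic Calogero--Moser type III. The Heun case, \emph{SIGMA} \textbf{5} (2009), 049.

\bibitem{T1} K. Takemura, Quasi-exact solvability of Inozemtsev models, \emph{J. Phys. A} \textbf{35} (2002), 8867--8881.

\bibitem{T2} K. Takemura, The Heun equation and the Calogero--Moser--Sutherland system V: generalized Darboux transformations, \emph{J. Nonlinear Math. Phys.} \textbf{13} (2006), 584--611.

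\bibitem{T3} K. Takemura, Towards finite-gap integration of the Inozemtsev model, \emph{SIGMA} \textbf{3} (2007), 038.

\end{thebibliography}

\end{document}
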